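\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\Ce}{\widetilde{C}_{0e}^\infty(\R^n)}
\newcommand{\Cz}{\widetilde{C}_{e}^\infty(\R^n)}
\newcommand{\Lw}{L^2_{e,w}(\R^n)}
\newcommand{\Lp}{L^2_+(\R^n)}

\begin{document}

\title{Spherical means with centers on a hyperplane:\\ the even dimensional case by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narayanan and Rakesh proved an isometry identity, an inversion formula and a range characterization for the map taking the initial value of a wave in $\R^n$, $n$ even, to its trace on a hyperplane. We give a short proof of their whole theorem. Adding one space variable removes the singular kernel from the problem. A single Gaussian integral then represents both the map and its inverse by absolutely convergent integrals, with no distributional kernels, Sobolev duality or cutoff functions.
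\end{abstract}

\section{Introduction}

Throughout, $n=2m$ with $m\geq 1$ an integer, and we split points of $\R^n$ as $x=(x',x_n)\in\R^{n-1}\times\R$. The Fourier transform is $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$. We write $\Cz$ for the smooth functions that are even in $x_n$ and vanish, with all their derivatives, on $x_n=0$, and $\Ce$ for those among them with compact support. The latter are dense in the Hilbert space $\Lw$ of functions in $L^2(\R^n,|x_n|^{-1}dx)$ that are even in $x_n$. Let $H^\infty=\bigcap_s H^s(\R^n)$. If $h\in H^\infty$ then every $\xi^\alpha\hat h$ is integrable, so $h$ is smooth and its derivatives are bounded. Finally, put
\[
D=\frac1{2t}\frac{\pa}{\pa t},\qquad
K(s)=\begin{cases}s^{-1/2},& s>0,\\ 0,& s\leq 0.\end{cases}
\]

The problem is to recover $f\in\Ce$ from its means over the spheres centered on $x_n=0$. Let $u$ be the smooth solution of
\begin{equation}\label{eq:wave}
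u_{tt}-\Delta u=0\ \text{ on }\R^n\times\R,\qquad u(x,0)=f(x),\quad u_t(x,0)=0,
\end{equation}
which is even in $t$, and define
\[
(\U f)(x',t)=u(x',0,t).
\]
The given means determine $\U f$ by Poisson's formula, so it is enough to invert $\U$.

We use the classical solution formula in the odd dimension $n+1$, see \cite[p.~682]{CH62}. Regarding $f$ and $u$ as independent of an additional space variable (Hadamard's method of descent), it reads
\begin{equation}\label{eq:kirch}
u(x,t)=\frac{t}{2\pi^m}\,D^m\Big(t^{n-1}\int_{S^n}f(x+t\theta)\,dS(\theta,\sigma)\Big),\qquad t>0.
\end{equation}
Here $S^n$ is the unit sphere in $\R^{n+1}$, with points $(\theta,\sigma)\in\R^n\times\R$ and surface measure $dS$.

\begin{thm}[Narayanan and Rakesh \cite{NR10}]\label{thm:U}
Let $n=2m$ be even.
\begin{enumerate}[(a)]
\item (Isometry) Every $f\in\Ce$ satisfies
\[
\int_{\R^n}\frac{|f(x)|^2}{|x_n|}\,dx=\int_{\R^n}\frac{|(\U f)(x',t)|^2}{|t|}\,dx'\,dt,
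\]
and $\U$ extends to an isometry of $\Lw$ into itself.
\item (Inversion formula) If $f\in\Ce$ and $x_n>0$, then
\[
f(x)=\frac{(-1)^m\,2x_n}{\pi^m}\int_{\R^{n-1}}\int_0^\infty K(t^2-x_n^2-|y'|^2)\;t\,D^m\frac{(\U f)(x'+y',t)}{t}\,dt\,dy'.
\]
\item (Range characterization) The extended $\U$ has closed range. If $F=\U f$ with $f\in\Ce$, then
\begin{enumerate}[(i)]
\item $F\in\Cz$, and $F(x',\sqrt\tau)/\sqrt\tau$, extended by zero to $\tau\leq0$, lies in $H^s(\R^n)$ for every real $s$;
\item $|\pa_{x'}^\alpha\pa_t^jF(x',t)|\leq C_{j,\alpha}(1+|t|)^{-(n-1)/2}$ for all $j$ and $\alpha$.
\end{enumerate}
A function $F$ with properties (i) and (ii) lies in the range of the extended $\U$ if and only if, for every $x\in\R^n$ with $x_n\neq0$,
\begin{equation}\label{eq:range}
\int_{\R^{n-1}}\int_0^\infty K(t^2+x_n^2-|y'|^2)\;t\,D^m\frac{F(x'+y',t)}{t}\,dt\,dy'=0.
\end{equation}
\end{enumerate}
The integrals in (b) and (c) converge absolutely.
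\end{thm}

Bukhgeim and Kardakov \cite{BK78} treated odd $n$. They took $x_n^2$ and $t^2$ as new variables, which turns $\U$ into a convolution with a symbol of modulus one. Related reductions to integrals over paraboloids were used by Norton \cite{No80}, Beltukov \cite{Be09} and Rubin \cite{Ru22}, and other inversion formulas are in \cite{Fa85,An88}. Narayanan and Rakesh carried the method of \cite{BK78} over to even $n$, with the distribution $\pi^{-m}K^{(m)}(p_n-|p'|^2)$ as convolution kernel. They compute its Fourier transform and obtain the inverse as a pairing of $H^{-s}$ with $H^s$. They then convert the pairing into an integral by means of cutoffs and a family of weighted estimates.

We keep the change of variables, the symbol and the support criterion for the range from \cite{BK78,NR10}. The simplification comes from two observations. First, the singular kernel arises when the sphere in \eqref{eq:kirch} is projected along the added axis $\sigma$, as is usual in descent. If it is projected along the $\theta_n$ axis instead, the Jacobian cancels against the change of variables and no kernel is left. (This is the parametrization that \cite{Be09,Ru22} use for spheres in $\R^n$; we apply it in $\R^{n+1}$.) Second, Gaussian damping, which serves in \cite{Be09,NR10} to compute a symbol, can be applied directly to the integrals we want. It then gives pointwise formulas for the operator and for its inverse at once, and there is no pairing to convert.

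To state these formulas, let $\N$ be the unitary operator on $L^2(\R^n)$ defined by
\[
\widehat{\N h}(\xi)=e^{i|\xi'|^2/(4\xi_n)}\,\hat h(\xi).
\]
Both $\N$ and $\N^{-1}$ preserve $H^\infty$ and take real functions to real functions.

\begin{prop}\label{prop:gauss}
Let $h\in H^\infty$ and $p\in\R^n$. For either choice of sign,
\begin{equation}\label{eq:N}
(\N^{\pm1}h)(p)=(\pm\pi)^{-m}\int_{\R^n}(\pa_n^mh)(p'+y',\,p_n\mp|y|^2)\,dy,
\end{equation}
provided the integral converges absolutely.
\end{prop}

Property (ii) is the classical decay estimate for waves (see \cite{So08}). We prove it as well. The argument is the familiar one of measuring the part of a sphere that meets the support of the data, and on $S^n$ it covers all $x$ and all derivatives together.

\begin{prop}\label{prop:decay}
If $f\in C_0^\infty(\R^n)$ and $u$ solves \eqref{eq:wave}, then
$|\pa_x^\alpha\pa_t^ju(x,t)|\leq C_{j,\alpha}(1+|t|)^{-(n-1)/2}$ on $\R^n\times\R$ for all $j$ and $\alpha$.
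\end{prop}

Theorem \ref{thm:U} is proved in Section \ref{sec:thm}, and the two propositions in Sections \ref{sec:gauss} and \ref{sec:decay}.

\section{Proof of Theorem \ref{thm:U}}\label{sec:thm}

Let $\Lp$ consist of the functions in $L^2(\R^n)$ that vanish for $p_n\leq0$. Define $(\Z F)(p)=F(p',\sqrt{p_n})/\sqrt{p_n}$ for $p_n>0$, and $(\Z F)(p)=0$ otherwise. The substitution $p_n=t^2$ shows that $\Z$ maps $\Lw$ unitarily onto $\Lp$. For $F\in\Cz$ and $t>0$,
\begin{equation}\label{eq:DZ}
(\pa_n^k\Z F)(x',t^2)=D^k\frac{F(x',t)}{t}=\sum_{l=0}^k c_{k,l}\,t^{l-2k-1}\,\pa_t^lF(x',t)
\end{equation}
with constants $c_{k,l}$. The right side and its $x'$ derivatives tend to zero with $t$, locally uniformly in $x'$, so $\Z F$ is smooth.

Let $f\in\Ce$ and $g=\Z f$. Then $g\in C_0^\infty(\R^n)$ and $f(x)=|x_n|\,g(x',x_n^2)$. For $t>0$, use $y=t(\theta',\sigma)\in\R^n$, $|y|<t$, as the coordinate on each of the hemispheres $\pm\theta_n>0$ of $S^n$. Since $t^n|\theta_n|\,dS=dy$ and $t^2\theta_n^2=t^2-|y|^2$,
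\[
t^{n-1}\int_{S^n}f(x'+t\theta',t\theta_n)\,dS=2\int_{\R^n}g(x'+y',t^2-|y|^2)\,dy,
\]
the last integrand being zero for $|y|\geq t$. Insert this in \eqref{eq:kirch} and differentiate under the integral sign. With Proposition \ref{prop:gauss} we get, for $p_n>0$,
\[
(\Z\U f)(p)=\pi^{-m}\int_{\R^n}(\pa_n^mg)(p'+y',p_n-|y|^2)\,dy=(\N g)(p).
\]
The same holds for $p_n\leq0$, where the left side and the integrand vanish. Thus
\begin{equation}\label{eq:conj}
\Z\U=\N\Z .
\end{equation}
As $\Z$ and $\N$ preserve norms, (a) follows. The extended $\U$ is an isometry, so its range is closed, and it satisfies \eqref{eq:conj} by continuity.

For $f\in\Ce$, the function $\Z\U f=\N g$ lies in $H^\infty$ and vanishes for $p_n\leq0$. Hence the smooth even function $(\U f)(x',t)=|t|\,(\N g)(x',t^2)$ vanishes to infinite order on $t=0$. This proves (i), and (ii) is contained in Proposition \ref{prop:decay}.

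Now let $F$ be any function satisfying (i) and (ii), and put $h=\Z F\in H^\infty$. Then $\pa_n^mh$ is bounded, and \eqref{eq:DZ} and (ii) give
\[
|(\pa_n^mh)(x',t^2)|\leq C\,t^{-m-1}\,t^{-(n-1)/2}=C\,t^{-n-1/2},\qquad t\geq1 .
\]
So, for each $p$, the integrand in \eqref{eq:N} with the lower sign is $O((1+|y|)^{-n-1/2})$, and Proposition \ref{prop:gauss} applies. This integrand is even in $y_n$ and vanishes unless $p_n+|y|^2>0$. On $y_n>0$ substitute $t=\sqrt{p_n+|y|^2}$, so that $dy_n=K(t^2-p_n-|y'|^2)\,t\,dt$. For every $p\in\R^n$ we obtain the absolutely convergent integral
\begin{equation}\label{eq:back}
(\N^{-1}\Z F)(p)=\frac{2(-1)^m}{\pi^m}\int_{\R^{n-1}}\int_0^\infty K(t^2-p_n-|y'|^2)\;t\,D^m\frac{F(p'+y',t)}{t}\,dt\,dy'.
\end{equation}

Take $F=\U f$ with $f\in\Ce$, and $p=(x',x_n^2)$ with $x_n>0$. By \eqref{eq:conj} the left side of \eqref{eq:back} is $(\Z f)(p)=f(x)/x_n$, which proves (b).

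Finally, by \eqref{eq:conj}, $F$ is in the range of the extended $\U$ exactly when $\N^{-1}\Z F\in\Lp$. If $F$ satisfies (i) and (ii), then $\N^{-1}\Z F$ is continuous, so this means that it vanishes at every point $p=(x',-x_n^2)$ with $x_n\neq0$. By \eqref{eq:back} that is the condition \eqref{eq:range}, and (c) is proved. \hfill{\bf QED}

\section{Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

For $\epsilon>0$ and $z=\epsilon\pm i\xi_n$ we have the Gaussian integral
\[
\int_{\R^n}e^{-z|y|^2+iy'\cdot\xi'}\,dy=(\pi/z)^m\,e^{-|\xi'|^2/(4z)} .
\]
Express $\pa_n^mh$ by the Fourier inversion formula. Since $e^{-\epsilon|y|^2}\xi_n^m\hat h(\xi)$ is integrable in $(y,\xi)$, Fubini's theorem gives
\begin{multline*}
(\pm\pi)^{-m}\int_{\R^n}e^{-\epsilon|y|^2}(\pa_n^mh)(p'+y',p_n\mp|y|^2)\,dy\\
=\frac1{(2\pi)^n}\int_{\R^n}\Big[\Big(\frac{\pm i\xi_n}{z}\Big)^m e^{-|\xi'|^2/(4z)}\Big]\,\hat h(\xi)\,e^{ip\cdot\xi}\,d\xi .
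\end{multline*}
The bracket has modulus at most $1$, because $|\xi_n|\leq|z|$ and $\operatorname{Re}(1/z)>0$. For $\xi_n\neq0$ it tends to $e^{\pm i|\xi'|^2/(4\xi_n)}$ as $\epsilon\to0$. Dominated convergence applies on the right because $\hat h\in L^1$, and on the left by hypothesis. The limit is \eqref{eq:N}. \hfill{\bf QED}

\section{Proof of Proposition \ref{prop:decay}}\label{sec:decay}

Let $f$ be supported in $|x|\leq R$, with $R\geq1$. The function $u$ is smooth and even in $t$, and by \eqref{eq:kirch} it vanishes for $|x|>R+|t|$. So we may assume $t\geq2R$. If $I(x,t)$ denotes the integral in \eqref{eq:kirch}, expanding $D^m$ gives $u=\sum_{l=0}^m c_l\,t^l\,\pa_t^lI$ with constants $c_l$. Differentiating under the integral sign, we find
\[
|\pa_x^\alpha\pa_t^ju(x,t)|\leq C_{j,\alpha}\,t^m\,|E|,\qquad E=\{(\theta,\sigma)\in S^n:\ |x+t\theta|\leq R\},
\]
where $|E|$ is the area of $E$.

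To bound this area, rotate $x$ onto the first axis and use the coordinates
\[
\theta=(b\cos\phi,\,v),\quad \sigma=b\sin\phi,\qquad v\in\R^{n-1},\quad |v|<1,\quad b=\sqrt{1-|v|^2},
\]
with $0\leq\phi<2\pi$. In them $dS=(b\,d\phi)(dv/b)=d\phi\,dv$. On $E$ we have $|v|\leq R/t\leq1/2$, hence $b\geq1/2$. For each such $v$, the inequality $|x_1+tb\cos\phi|\leq R$ confines $\cos\phi$ to an interval $J\subset[-1,1]$ of length at most $4R/t$. So $\phi$ lies in a set of measure $2\int_J(1-s^2)^{-1/2}\,ds\leq Ct^{-1/2}$. Therefore $|E|\leq C\,t^{-(n-1)}\,t^{-1/2}$, uniformly in $x$, and $t^m|E|\leq C\,t^{-(n-1)/2}$. \hfill{\bf QED}

\end{document}
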